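\documentclass[pra,onecolumn,aps,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact degeneracies of all levels of identical bosons with a Gaussian interaction in a 2D harmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the degeneracy of every energy level of $N$ identical bosons in a 2D isotropic harmonic trap with a Gaussian pair interaction. For all but countably many ranges, any sufficiently weak nonzero interaction removes all the degeneracy of a given level except that imposed by the center-of-mass motion and by reflection symmetry. This holds for every $N$ and every excitation number $N_E$, and it concerns the exact energies. The number of sublevels and their degeneracies follow from a generating function, and they reach their $N$-independent values precisely when $N\geq N_E$. For the same ranges, the whole spectrum is free of accidental degeneracy at all but countably many interaction strengths, weak or strong. The proof uses the singularities that high orders of perturbation theory develop when the range is continued to imaginary values.
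\end{abstract}
\maketitle

\section{Introduction}

The levels of $N$ noninteracting bosons in an isotropic harmonic trap are highly degenerate. A central pair force cannot remove all of this degeneracy, since the center of mass remains a free oscillator and rotations and reflections remain symmetries. Sometimes more survives. A harmonic pair force leaves the relative motion harmonic, and a 2D contact force has, at first order, an additional breathing symmetry~\cite{Pitaevskii}.

For two particles, the contact problem was solved in Ref.~\cite{Busch} and the Gaussian one was studied in Ref.~\cite{Doganov}. For $N$ bosons with a Gaussian interaction, the closest work is that of Mujal, Sarl\'e, Polls and Juli\'a-D\'iaz~\cite{Mujal}. They proved that the noninteracting level with $N_E$ quanta reaches its maximum degeneracy exactly when $N\geq N_E$. They also found that the splitting of the lowest levels is independent of $N$ at weak coupling, using first-order energies for $N_E\leq2$ and numerical spectra of three and four bosons for $N_E=3$.

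Higher levels have mostly been studied at first order in the coupling. In the sector of maximal angular momentum, there are exact families of eigenstates~\cite{Bertsch,Smith}, solutions up to five quanta~\cite{Bardek1} and large-$N$ expansions~\cite{Kavoulakis,Bardek2}. For contact forces and general sectors, Craps, De Clerck, Evnin and Khetrapal~\cite{Craps} worked out the consequences of the known symmetries and used level statistics to test whether there are others. In 1D, Harshman~\cite{Harshman} has pointed out that the completeness of the known symmetries is an assumption in need of proof.

In spectral theory, degeneracies are usually excluded by varying over an infinite-dimensional space of potentials or metrics~\cite{Albert,Uhlenbeck}. This includes a recent result for many-body operators perturbed by a generic symmetric function of all the coordinates~\cite{Morozov}. Such theorems say nothing about a prescribed family with finitely many parameters. These families need their own arguments, as in the work of Hillairet and Judge on triangles~\cite{Hillairet}.

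In this paper, we settle the question for the two-parameter Gaussian family, for every $N$ and every level. Section~\ref{secH} introduces the Hamiltonian, and Sect.~\ref{secFree} counts the noninteracting states. In Sect.~\ref{secDeg}, we state the theorem and its consequences. It is proved in Sect.~\ref{secProof}, using four lemmas established in the Appendices. Section~\ref{secConc} contains the conclusions.

\section{The $N$-boson Hamiltonian}
\label{secH}

In oscillator units, the Hamiltonian for $N\geq2$ spinless bosons is
\beq
{\cal H}=\frac12\sum_{i=1}^N\left(-\nabla_i^2+\vec x_i^{\,2}\right)
+\frac{g}{\pi s^2}\sum_{i<j}e^{-(\vec x_i-\vec x_j)^2/s^2},
\eeq
with strength $g\in\mathbb R$ and range $s>0$. We use the variables
\beq
\gamma=\frac{g}{\pi s^2},\qquad \sigma=\frac1{s^2},\qquad z=-\frac1\sigma=-s^2 .
\eeq

Let $X=\{\xi\in\mathbb R^N:\sum_i\xi_i=0\}$. The positions relative to the center of mass, written as complex numbers, form a vector $\zeta\in X\otimes\mathbb C$. To a pair $i<j$ we associate the \emph{edge} $e=\delta_i-\delta_j\in X$, where the $\delta_i$ are the unit vectors of $\mathbb R^N$. Then
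\beq
{\cal H}=N+\hat n_{\rm cm}+\hat n+\gamma W,\qquad
W=\sum_eV_e,\qquad V_e=\exp\left(-\sigma|e\cdot\zeta|^2\right),
\eeq
where $\hat n_{\rm cm}$ and $\hat n$ count center-of-mass and relative quanta.

Any orthonormal basis $f_1,\dots,f_{N-1}$ of $X$ defines relative modes,
\beq
\zeta_\alpha=f_\alpha\cdot\zeta=\hat a_\alpha^\dagger+\hat b_\alpha,\qquad
\hat n_\alpha=\hat a_\alpha^\dagger\hat a_\alpha+\hat b_\alpha^\dagger\hat b_\alpha .
\eeq
The operators $\hat a_\alpha^\dagger$ and $\hat b_\alpha^\dagger$ create quanta of angular momentum $+1$ and $-1$. We write a state $u(\hat a^\dagger,\hat b^\dagger)|0\rangle$ as the polynomial $u(a,b)$, and call it real if its coefficients are real. The matrix elements of $V_e$ between real states are real.

We denote by $\Pi_K$ the projector on all relative states with $K$ quanta, of any permutation symmetry. The space of \emph{bosonic} relative states with $K$ quanta and angular momentum $m$ is ${\cal S}_{K,m}$.

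\subsection{Effective Hamiltonian}

Fix $K$ and put $S=\sum_{n\neq K}\Pi_n/(K-n)$. A \emph{word} is a sequence of edges $w=(e_1,\dots,e_k)$. A \emph{chain} of length $k$ is a finite matrix
\beq
\label{chain}
\Pi_KV_{e_1}S^{j_1}V_{e_2}\cdots S^{j_{k-1}}V_{e_k}\Pi_K,\qquad j_i\geq1 .
\eeq
As shown in Appendix~\ref{appChains}, it is holomorphic for $z\notin[0,2k]$, including $z=\infty$. In particular, it is analytic in $\sigma$ on $[0,\infty)$.

For $\sigma>0$ the operator $W$ is bounded, so perturbation theory converges for small $\gamma$~\cite{Kato}. Let $P$ be the spectral projector of $\hat n+\gamma W$ for the eigenvalues near $K$. The exact energy shifts are the eigenvalues of the standard effective Hamiltonian~\cite{desCloizeaux},
\beq
h=(\Pi_KP\Pi_K)^{-1/2}\,\Pi_K(\hat n-K+\gamma W)P\Pi_K\,(\Pi_KP\Pi_K)^{-1/2}=\sum_{k\geq1}\gamma^kh_k .
\eeq
In the resolvent expansion of this formula, every term with an intermediate $\Pi_K$ factorizes. Therefore
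\beq
\label{hk}
h_k=T_k+(\text{a polynomial in chains of length}<k),\qquad
T_k=\Pi_KW(SW)^{k-1}\Pi_K .
\eeq
Each $h_k$ preserves ${\cal S}_{K,m}$ and is real symmetric in a real orthonormal basis.

\section{Degeneracies in the noninteracting limit}
\label{secFree}

Let $d_N(K,m)=\dim{\cal S}_{K,m}$. A single-particle state has $i$ quanta of positive and $j$ quanta of negative angular momentum. Counting Fock states and dividing out the center of mass shows that $d_N(K,m)$ is the coefficient of $y^Np^{(K+m)/2}q^{(K-m)/2}$ in
\beq
\label{genN}
(1-p)(1-q)\prod_{i,j\geq0}\frac1{1-y\,p^iq^j}.
\eeq
A state with at most $K$ quanta has at most $K$ excited particles, which is the observation behind the theorem of Ref.~\cite{Mujal}. For $N\geq K$, the number $d_N(K,m)$ is thus independent of $N$. It equals the coefficient of $p^{(K+m)/2}q^{(K-m)/2}$ in
\beq
\label{gen}
\prod_{i+j\geq2}\frac1{1-p^iq^j}.
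\eeq

The level $N+N_E$ consists of the spaces ${\cal S}_{K,m}$ with $K\leq N_E$, each combined with the $N_E-K+1$ center-of-mass states that carry the remaining quanta. The interaction does not distinguish these center-of-mass states, nor does it distinguish $m$ from $-m$.

\section{Degeneracies of the interacting system}
\label{secDeg}

Our main result is that the interaction distinguishes everything else.

\begin{theorem}
Let $N\geq2$ and $N_E\geq0$. There is a set $\Sigma_{N,N_E}$ of ranges, with finitely many points in $[s_0,\infty)$ for each $s_0>0$, with the following property. For $s\notin\Sigma_{N,N_E}$ there is $g_0>0$ such that, for $0<|g|<g_0$, the level $N+N_E$ splits into exactly
\beq
\sum_{K=0}^{N_E}\sum_{m\geq0}d_N(K,m)
\eeq
distinct eigenvalues of ${\cal H}$. Each pair $(K,m)$ contributes $d_N(K,m)$ of them, and these have degeneracy
\beq
\label{deg}
(2-\delta_{m,0})(N_E-K+1).
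\eeq
\end{theorem}

\begin{corollary}
Let $s$ lie outside the countable set $\bigcup_{N,N_E}\Sigma_{N,N_E}$.

(a) For every $N_E$, the number of sublevels and their degeneracies at weak coupling are the same for all $N\geq N_E$. This pattern does not occur for $N<N_E$.

(b) For all but countably many $g\in\mathbb R$, and for every $N$, each eigenspace of ${\cal H}$ has definite $n_{\rm cm}$ and $|m|$, and its dimension is $(2-\delta_{m,0})(n_{\rm cm}+1)$.
\end{corollary}

\begin{proof}
The first statement of (a) follows from Eqs.~(\ref{gen}) and (\ref{deg}). For $N<N_E$ the total number of states is smaller~\cite{Mujal}.

For (b), the relative Hamiltonian in each sector $m$ is a self-adjoint analytic family with compact resolvent. Its eigenvalues form branches that are analytic for all real $g$ (Ref.~\cite{Kato}, Theorem VII.3.9). Consider the total energies labelled by $n_{\rm cm}$, by $m\geq0$ and by a branch. Two of them either differ at $g=0$ or, by the theorem, differ for small $g\neq0$. Hence they coincide only on a discrete set of couplings, and there are countably many pairs.
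\end{proof}

Table~\ref{table} lists the first patterns. The rows with $N_E\leq3$ agree with Ref.~\cite{Mujal}.

\begin{table}[h]
\begin{tabular}{|c|c|c|l|}
\hline
$N_E$ & States & Sublevels & Degeneracies\\
\hline
0 & 1 & 1 & $1$\\
1 & 2 & 1 & $2$\\
2 & 6 & 3 & $1,\ 2,\ 3$\\
3 & 14 & 5 & $2^3,\ 4^2$\\
4 & 33 & 12 & $1^3,\ 2^4,\ 3,\ 4^2,\ 5,\ 6$\\
5 & 70 & 21 & $2^{12},\ 4^5,\ 6^3,\ 8$\\
6 & 149 & 46 & $1^8,\ 2^{17},\ 3^3,\ 4^9,\ 5,\ 6^4,\ 7,\ 8^2,\ 10$\\
\hline
\end{tabular}
\caption{Splitting of the level $N+N_E$ for $N\geq N_E$, from Eqs.~(\ref{gen}) and (\ref{deg}). The symbol $d^{\,j}$ stands for $j$ sublevels of degeneracy $d$.}
\label{table}
\end{table}

\section{Proof of the theorem}
\label{secProof}

We write $\bar V_e=\sum_{K\leq N_E}\Pi_KV_e\Pi_K$ for the first-order interaction of one pair, and $\bar V_w=\bar V_{e_1}\cdots\bar V_{e_k}$ for a word.

\subsection{The two-boson system as an example}

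For the ground state of two bosons, $\bar V_e=z/(z-2)$, and the second-order shift is
\beq
\label{example}
T_2=-\bar V_e^{\,2}\sum_{n\geq1}\frac1{2n}\left(\frac{2}{z-2}\right)^{2n}
=\frac12\,\bar V_e^{\,2}\,\ln\frac{z(z-4)}{(z-2)^2}.
\eeq
It has a singularity at $z=4$ which is absent at first order. The coefficient of the logarithm is a product of first-order interactions.

For $N$ bosons, we shall find singularities of this kind which single out prescribed numbers of collisions between particle $1$ and each other particle. A permanent degeneracy must be compatible with each of them separately. In effect, this lets us vary the couplings of these $N-1$ pairs independently.

\subsection{Consequences of a permanent degeneracy for $N$ bosons}

Let $h$ and $T_k$ now denote the direct sums of the matrices of Sect.~\ref{secH} over all ${\cal S}_{K,m}$ with $K\leq N_E$ and $m\geq0$. The discriminant of the characteristic polynomial of $h$ is a power series in $\gamma$, with coefficients analytic in $\sigma\in[0,\infty)$.

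Suppose that one coefficient is not identically zero. It has finitely many zeros in each interval $[0,\sigma_0]$, and these define $\Sigma_{N,N_E}$. For any other $\sigma>0$, the matrix $h$ has simple spectrum for small $\gamma\neq0$, which is the theorem. We therefore assume from now on that \emph{the discriminant vanishes identically}, and derive a contradiction.

\begin{lemma}[Appendix~\ref{appPert}]
\label{lemPert}
There are $\varepsilon>0$ and vectors $u_1(\sigma),u_2(\sigma)$, holomorphic for $|\sigma|<\varepsilon$ and real orthonormal for real $\sigma$, each lying in one of the above spaces ${\cal S}_{K,m}$, with the following property. Let $\rho=u_1u_1^T-u_2u_2^T$. If both vectors lie in the same space, $\rho=u_1u_2^T+u_2u_1^T$ is also allowed. Then, for every $k$, $\tr(\rho T_k)$ is a polynomial in the entries of chains of length $<k$, with coefficients holomorphic in $0<|\sigma|<\varepsilon$.
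\end{lemma}

The letters of a word form a multigraph on the $N$ particles, whose Laplacian is $\sum_ie_ie_i^T$. A \emph{subword} is a block of consecutive letters. We call a function \emph{regular} at a real point $z_0$ if it and each of its derivatives stay bounded as $z\to z_0$ vertically from above. The regular functions form a ring.

\begin{lemma}[Appendix~\ref{appChains}]
\label{lemReg}
A chain of length at most $k$ is regular at $z_0>k$, unless $z_0$ is the largest Laplacian eigenvalue of one of its subwords.
\end{lemma}

Put $\eta_j=\delta_1-\delta_j$ for $j=2,\dots,N$, so that $\eta_i\cdot\eta_j=1+\delta_{i,j}$. Let $G$ be the \emph{star} made of $k_j$ copies of each $\eta_j$. It has $k=\sum_jk_j$ edges. Its largest Laplacian eigenvalue $\lambda_G$ is also that of the Gram matrix of its edges, so $\lambda_G\geq k+1$. We call $G$ \emph{isolated} if every multigraph on the $N$ particles with at most $k$ edges and largest eigenvalue $\lambda_G$ is a relabelling of $G$.

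\begin{lemma}[Appendix~\ref{appStars}]
\label{lemStar}
The star $G$ is isolated if $k_N,k_{N-1},\dots,k_2$ are chosen in this order, each sufficiently large in terms of the preceding ones.
\end{lemma}

Take an isolated star with $k>\max(2,1/\varepsilon)$, and write $w\in G$ for the distinct words that order its edges. By Lemma~\ref{lemReg}, all chains of length $<k$ are regular at $\lambda_G$. By Lemma~\ref{lemPert}, so is $\tr(\rho T_k)$.

Now expand $T_k$ in words. Every word that does not order a relabelling of $G$ gives a regular term. All relabellings of $G$ contribute equally, because $\rho$ is invariant under permutations. Hence
\beq
\label{regular}
\sum_{w\in G}\sum_K\tr\left(\rho\,\Pi_KV_{e_1}SV_{e_2}\cdots SV_{e_k}\Pi_K\right)
\quad\text{is regular at }z=\lambda_G .
\eeq
The next lemma plays the role of Eq.~(\ref{example}).

\begin{lemma}[Appendix~\ref{appLog}]
\label{lemLog}
Statement~(\ref{regular}) implies that, for $|\sigma|<\varepsilon$,
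\beq
\label{words}
\sum_{w\in G}\tr\left(\rho\,\bar V_w\right)=0 .
\eeq
\end{lemma}

Equation~(\ref{words}) extends to all stars. Take $\sigma$ small enough that the $\bar V_e$ are invertible, and fix all multiplicities except $k_j$. Multiply the left side by $c^{k_j}$ and sum over $k_j\geq0$. The result is a finite sum of traces in which a factor $(1-c\bar V_{\eta_j})^{-1}$ stands before, between and after the remaining letters. It is thus a rational function of $c$ which vanishes at infinity. If Eq.~(\ref{words}) holds for all large $k_j$, this function is a polynomial, and so it is zero.

Applying this to $j=2,3,\dots,N$ in turn removes all the restrictions of Lemma~\ref{lemStar}. Therefore
\beq
\label{key}
\tr\left(\rho\,U_c^{\,k}\right)=0,\qquad U_c=\sum_{j=2}^Nc_j\bar V_{\eta_j},
\eeq
for all $k\geq0$ and all real $c_2,\dots,c_N$.

We say that an operator is \emph{scalar} on $u_1,u_2$ if its $2\times2$ matrix between these vectors is a multiple of the identity. Equation~(\ref{key}) states that every function of $U_c$ is scalar on $u_1,u_2$ for small real $\sigma$. If the two vectors lie in different spaces ${\cal S}_{K,m}$, the off-diagonal elements vanish because $U_c$ conserves $K$ and $m$.

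\subsection{The long-range limit}

We take $c$ in the convex region $c_2>c_3>\dots>c_N>0$ and put $L_c=\sum_jc_j\eta_j\eta_j^T$. An eigenvector $\xi\in X$ of $L_c$, with eigenvalue $\omega$, has $\xi_1\neq0$. Otherwise $(c_j-\omega)\xi_j=0$ for all $j\geq2$, which leaves at most one nonzero component, and this is impossible in $X$. The eigenvalues $\omega_1>\dots>\omega_{N-1}$ are thus simple. They and the normalized eigenvectors $f_\alpha$ are analytic in $c$. We use these $f_\alpha$ as relative modes.

Expanding the Gaussians gives
\beq
\frac1\sigma\Big(\sum_jc_j-U_c\Big)=A_c-\frac\sigma2B_c+O(\sigma^2),
\eeq
where
\beq
A_c=\sum_\alpha\omega_\alpha(\hat n_\alpha+1),\qquad
B_c=\sum_{K\leq N_E}\sum_jc_j\,\Pi_K|\eta_j\cdot\zeta|^4\,\Pi_K .
\eeq
The $\eta_j$ form a basis of $X$, so by the min-max principle $\omega_\alpha/c_{\alpha+1}$ lies between two positive constants. Taking $c_2\gg c_3\gg\dots\gg c_N$ shows that no nontrivial integer relation among the $\omega_\alpha$ holds identically. They are therefore rationally independent for almost every $c$. For such $c$, the eigenprojectors of $A_c$ are the projectors $P_{\bf n}$ on fixed occupations ${\bf n}=(n_1,\dots,n_{N-1})$.

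Consider the group of eigenvalues of $(\sum_jc_j-U_c)/\sigma$ that emerges from one eigenvalue of $A_c$. Its projector is a function of $U_c$ and tends to $P_{\bf n}$. The displacement of these eigenvalues, divided by $\sigma$, defines another function of $U_c$, which tends to $-P_{\bf n}B_cP_{\bf n}/2$. From now on $u_i$ means $u_i(0)$. We have shown that, for almost every $c$,
\beq
\label{scalar}
P_{\bf n}\ \text{ and }\ P_{\bf n}B_cP_{\bf n}\ \text{ are scalar on }u_1,u_2\ \text{ for all }{\bf n}.
\eeq

\subsection{States with a maximally occupied mode}

For $0\neq v\in X$, the largest occupation of the mode along $v$ in a state $u$ is the degree in $(x,y)$ of $u(a+xv,b+yv)$. Let $D$ be its maximum over all $v$ and over $u=u_1,u_2$. The maximum is attained for all $v$ outside a proper algebraic subset of $X$.

The direction of $f_1$ covers an open set as $c$ varies. Indeed, let $v\in X$ satisfy $v_2<\dots<v_N<0$. Then $c_j=v_j/(v_j-v_1)$ lies in our region and $L_cv=v$. The numbers $\eta_j\cdot v$ form a positive eigenvector of the positive matrix $(\eta_i\cdot\eta_j)c_j$, so $v\propto f_1$ by the Perron--Frobenius theorem. By analyticity, the occupation $D$ is attained in the mode $f_1$ for almost every $c$.

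Let $u$ be $u_1$ or $u_2$, with angular momentum $m$, and let $n_1=D$. Along $v=f_1+\tau f_\alpha$, with $\alpha\geq2$, the degree of $u$ is at most $D$ for every $\tau$. The vanishing of the term of degree $D+1$ and of first order in $\tau$ gives
\beq
\left(a_1\partial_{a_\alpha}+b_1\partial_{b_\alpha}\right)P_{\bf n}u=0 .
\eeq
Thus $P_{\bf n}u$ is invariant under translations of $(a_\alpha,b_\alpha)$ along $(a_1,b_1)$. Being homogeneous of degree $n_\alpha$ in $(a_\alpha,b_\alpha)$, it is divisible by $(a_1b_\alpha-b_1a_\alpha)^{n_\alpha}$. After removing these factors, what remains depends only on $a_1,b_1$ and has fixed degree and angular momentum. Hence $P_{\bf n}u$ is zero or a multiple of
\beq
\label{phi}
\varphi_{{\bf n},m}=a_1^{\,p}\,b_1^{\,q}\prod_{\alpha\geq2}(a_1b_\alpha-b_1a_\alpha)^{n_\alpha},
\qquad p+q=n_1-r,\quad p-q=m,\quad r=\sum_{\alpha\geq2}n_\alpha .
\eeq
This is the usual highest-weight argument of invariant theory~\cite{Howe}.

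Next, we compare the mean values of $B_c$ in the states~(\ref{phi}). When $c_2\to\infty$ with the other $c_j$ fixed, $f_1\to\pm\eta_2/\sqrt2$, and so $\langle B_c\rangle/c_2\to4\langle|\zeta_1|^4\rangle$. The part of $|\zeta_1|^4$ that conserves $\hat n_1$ is
\beq
\hat n_1^2+\hat n_1+2(\hat a_1^\dagger\hat a_1+1)(\hat b_1^\dagger\hat b_1+1).
\eeq
In $\varphi_{{\bf n},m}$, the two occupations of mode $1$ equal $(p+i,\,q+r-i)$ with probability proportional to the $i$th term of
\beq
\sum_{i=0}^r\binom ri(p+i)!\,(q+r-i)!=\frac{p!\,q!\,(p+q+r+1)!}{(p+q+1)!}.
\eeq
Using this identity also with $p+1$ and $q+1$, we obtain
\beq
\langle|\zeta_1|^4\rangle=n_1^2+n_1+\frac{(n_1+2)(n_1+3)}{2(p+q+2)(p+q+3)}\left[(p+q+2)^2-m^2\right].
\eeq
At fixed ${\bf n}$, this is strictly decreasing in $|m|$. By analyticity, for almost every $c$ and all the finitely many ${\bf n}$, the states $\varphi_{{\bf n},m}$ with different $m\geq0$ have different mean values of $B_c$.

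Finally, choose $c$ outside the three null sets excluded so far. Choose ${\bf n}$ with $n_1=D$ such that $P_{\bf n}u_1$ or $P_{\bf n}u_2$ is nonzero. By~(\ref{scalar}), these two vectors have the same norm, are orthogonal, and have the same mean value of $B_c$. They are nonzero multiples of $\varphi_{{\bf n},m_1}$ and $\varphi_{{\bf n},m_2}$, with $m_1,m_2\geq0$. Orthogonality requires $m_1\neq m_2$, while equality of the mean values requires $m_1=m_2$. This contradiction proves the theorem.\hfill$\square$

\section{Summary and Conclusions}
\label{secConc}

We have shown that a Gaussian interaction of generic range and strength leaves no accidental degeneracy in the spectrum of $N$ bosons in a 2D harmonic trap. The splitting of every level is given by Eqs.~(\ref{genN}) and (\ref{deg}). The independence of $N$ found in Ref.~\cite{Mujal} for the lowest levels thus holds for all levels, with the sharp threshold $N\geq N_E$.

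Bose symmetry entered the proof of the theorem only through the permutation invariance of $\rho$. The theorem therefore also holds for spin-polarized fermions, with $N_E$ the total number of quanta and $d_N(K,m)$ counting antisymmetric states.

The argument does not determine the order of perturbation theory at which two given sublevels separate, and $g_0$ may depend on $N$, $N_E$ and $s$. It also leaves open whether the exceptional set of ranges is empty.

\appendix

\section{Perturbation theory for a repeated eigenvalue}
\label{appPert}

We prove Lemma~\ref{lemPert}. Let $\mathbb M$ be the field of real meromorphic germs at $\sigma=0$.

A symmetric matrix over $\mathbb M[[\gamma]]$ is diagonalized by an orthogonal series $O=O_0+\gamma O_1+\cdots$ over $\mathbb M$, with $O_0$ analytic at $\sigma=0$. To see this, take the first coefficient of the matrix that is not a multiple of the identity, if there is one. After multiplication by a power of $\sigma$, Rellich's theorem diagonalizes it by an analytic orthogonal matrix (Ref.~\cite{Kato}, Sect.~II.6). Successive conjugations by $\exp(\gamma^nZ_n)$, with $Z_n$ antisymmetric over $\mathbb M$, then remove all entries between its different eigenspaces. One concludes by induction on the dimension.

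Apply this to $h$ in each ${\cal S}_{K,m}$. Since the discriminant vanishes, some eigenvalue $E=\sum_k\gamma^kE_k$ is repeated. Let $I$ be the set of all its indices and $J$ the set of the other indices. For $j\in J$, let $r_j$ be the order in $\gamma$ at which the $j$th eigenvalue first differs from $E$. Put $r=\max_jr_j$, or $r=0$ if $J$ is empty.

Let $O'$ be $O$ truncated after order $r$, and let $h'=O'^{-1}hO'$. Then $h'$ equals the diagonal matrix of eigenvalues up to terms of order $\gamma^{r+1}$. Consequently,
\beq
Z={\rm diag}(\gamma^{-r_j})\,(h'_{JJ}-E)
\eeq
is a power series with an invertible diagonal constant term $Z_0$.

Choose $\varepsilon$ such that the finitely many matrices $O_0,\dots,O_r,Z_0^{\pm1}$ are holomorphic in $0<|\sigma|<\varepsilon$. Let ${\cal R}_k$ be the ring generated by the functions holomorphic there and by the entries of chains of length at most $k$. By Eq.~(\ref{hk}), the entries of $h'_k-O_0^TT_kO_0$ lie in ${\cal R}_{k-1}$.

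The matrix $h'-E$ has rank $|J|$, so its Schur complement vanishes:
\beq
h'_{II}-E=h'_{IJ}\,Z^{-1}\,{\rm diag}(\gamma^{-r_j})\,h'_{JI}.
\eeq
Both $h'_{IJ}$ and $h'_{JI}$ are of order $\gamma^{r+1}$. The coefficient of $\gamma^k$ on the right is therefore a polynomial in $Z_0^{-1}$ and in coefficients of $h'$ and $E$ of order less than $k$. By induction on $k$, we have $E_k\in{\cal R}_k$, and the entries of $(O_0^TT_kO_0)_{II}-E_k$ lie in ${\cal R}_{k-1}$. Take for $u_1,u_2$ two columns of $O_0$ with indices in $I$. The term $E_k$ drops out of $\tr(\rho T_k)$, and the lemma follows.

\section{Computation of the chains and of their singularities}
\label{appChains}

\subsection{Gaussian representation}

For $t\in[0,1]^{k-1}$, define
\beq
F_w^K(t,z)=\Pi_KV_{e_1}t_1^{\hat n}V_{e_2}\cdots t_{k-1}^{\hat n}V_{e_k}\Pi_K .
\eeq
A state with $K$ quanta is the ground state times a polynomial $\psi(\zeta,\bar\zeta)$ of degree $K$. By Mehler's formula, a matrix element of $F_w^K$ is the expectation of
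\beq
\overline{\psi(\zeta^{(1)})}\;\psi'(\zeta^{(k)})\prod_{i=1}^k\exp\left(-\sigma|e_i\cdot\zeta^{(i)}|^2\right).
\eeq
Here the $\zeta^{(i)}$ are standard complex Gaussian vectors in $X\otimes\mathbb C$, and the correlation of $\zeta^{(i)}$ with $\zeta^{(j)}$ is $t_i\cdots t_{j-1}$. The variables $e_i\cdot\zeta^{(i)}$ have the symmetric covariance matrix
\beq
C_{ij}(t)=(e_i\cdot e_j)\,t_i\cdots t_{j-1},\qquad i\leq j .
\eeq
Gaussian integration gives
\beq
\label{wick}
F_w^K=\frac{z^k}{\det(z-C)}\,{\cal W}_K(\Gamma),\qquad
\Gamma=\begin{pmatrix}1&t_1\cdots t_{k-1}\\ t_1\cdots t_{k-1}&1\end{pmatrix}+{\cal B}\,(z-C)^{-1}{\cal B}^T .
\eeq
The matrix $\Gamma$ is the weighted covariance of $(\zeta^{(1)},\zeta^{(k)})$, and the $i$th column of ${\cal B}$ is $(t_1\cdots t_{i-1}\,e_i,\ t_i\cdots t_{k-1}\,e_i)$. The polynomial ${\cal W}_K$ is the sum of Wick contractions. Each of its terms has at most $K$ legs on $\zeta^{(1)}$ and at most $K$ on $\zeta^{(k)}$. Thus $F_w^K$ is a polynomial in $(t,z)$ divided by $\det(z-C)^{K+1}$. Graph Laplacians arise here as they do in the classical Gaussian gas~\cite{Ford}.

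For a smooth function $f$ on $[0,1]$, with Taylor coefficients $f_n$ at $0$, put
\beq
\mu_j(f)=\sum_{n<K}\frac{f_n}{(K-n)^j}
+\frac{(-1)^j}{(j-1)!}\int_0^1\Big(f(t)-\sum_{n\leq K}f_nt^n\Big)\Big(\ln\frac1t\Big)^{j-1}\frac{dt}{t^{K+1}} .
\eeq
Then $\mu_j(t^{\hat n})=S^j$, with a norm-convergent integral. The chain~(\ref{chain}) therefore equals $(\mu_{j_1}\otimes\dots\otimes\mu_{j_{k-1}})(F_w^K)$. On the cube, $C$ is positive semidefinite with trace $2k$. Hence the chain is holomorphic for $z\notin[0,2k]$, including $z=\infty$.

\subsection{Proof of Lemma~\ref{lemReg}}

We follow Landau's method for locating the singularities of parametric integrals~\cite{Landau}. It suffices to treat length $k$, since the condition $z_0>k$ is inherited by shorter lengths.

Suppose that $z_0$ is an eigenvalue of $C(t)$ at some point of the cube. Since $z_0$ exceeds half the trace, it is the largest eigenvalue $\lambda(t)$, and it is simple. Consider the vector field
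\beq
{\cal D}=\sum_it_i(1-t_i)\,\partial_{t_i}.
\eeq
We claim that ${\cal D}\lambda=0$ at this point only if $z_0$ is the largest Laplacian eigenvalue of a subword.

Cut the word after its $i$th letter. The diagonal blocks $C_1,C_2$ of $C$ do not depend on $t_i$, and the off-diagonal blocks are proportional to $t_i$. If $(v_1,v_2)$ is the normalized eigenvector, the Hellmann--Feynman formula and the eigenvalue equation give
\beq
t_i\,\partial_{t_i}\lambda=2v_1^T(\lambda-C_1)v_1=2v_2^T(\lambda-C_2)v_2\geq0 ,
\eeq
because $\lambda-C_1$ and $\lambda-C_2$ are positive semidefinite. If ${\cal D}\lambda=0$, this expression vanishes for each $i$ with $t_i<1$. For such $i$ we get $C_1v_1=\lambda v_1$ and $C_2v_2=\lambda v_2$. By the trace bound, $\lambda$ cannot be an eigenvalue of both blocks, so $v_1=0$ or $v_2=0$.

The eigenvector is thus supported on a subword inside which all $t_i=1$. There $C$ is the Gram matrix of the edges, whose nonzero eigenvalues are those of the Laplacian. This proves the claim.

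Assume now that ${\cal D}\lambda\neq0$ wherever $\lambda=z_0$. Call a functional \emph{admissible} if it is a finite sum of terms $f\mapsto(\ell_1\otimes\dots\otimes\ell_{k-1})(\chi f)$, where $\chi$ is smooth and each $\ell_i$ is either some $\mu_j$ or the Taylor coefficient $f\mapsto f_K$. All admissible functionals are continuous in the $C^Q$ norm, with the same $Q=(K+1)(k-1)$. One checks on monomials, and then by density, that
\beq
\mu_j(tf')=K\mu_j(f)-\mu_{j-1}(f),\qquad \mu_0(f)\equiv f(1)-f_K,\qquad (tf')_K=Kf_K .
\eeq
The factor $1-t_i$ in ${\cal D}$ removes the term $f(1)$. Hence $f\mapsto\ell({\cal D}f)$ is admissible whenever $\ell$ is.

Use a partition of unity on the cube. The pieces on which $z_0$ is not an eigenvalue give functions holomorphic at $z_0$. On any other piece, a $z$-derivative of $F_w^K$ has the form $\chi(t,z)(z-\lambda)^{-p}$, with $\chi$ smooth up to $z=z_0$. Write
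\beq
(z-\lambda)^{-p}=\left(-\frac1{{\cal D}\lambda}\,{\cal D}\right)^{M}\Psi(z-\lambda),
\eeq
where $\Psi(x)$ is an $M$-fold primitive of $x^{-p}$ in the upper half-plane. For $M>p+Q$, the function $\Psi(z-\lambda(t))$ stays bounded in $C^Q$ as $z\to z_0$. Moving the $M$ derivatives onto the functional gives an admissible functional whose coefficients are smooth uniformly in $z$. The result is bounded, which proves the lemma.

\section{Isolated stars}
\label{appStars}

We prove Lemma~\ref{lemStar}. The weights $k_j$ are taken positive and distinct. For $2\leq l\leq N$, put
\beq
X_l={\rm span}(\eta_2,\dots,\eta_l),\qquad L_l=\sum_{j>l}k_j\eta_j\eta_j^T .
\eeq
Symmetric operators on $X$ are regarded as $N\times N$ matrices with zero row sums.

The space $X_l$ is cyclic for $L_l$. Indeed, an eigenvector $\xi\in X$ orthogonal to $X_l$ would have $\xi_1=\dots=\xi_l$. If its eigenvalue is zero, all its components are equal, so $\xi=0$. Otherwise $\xi_1=\xi_2=0$, because the second row of $L_l$ vanishes. At most one component is then nonzero, since the $k_j$ are distinct, and again $\xi=0$. This has the following consequence.

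\medskip
\noindent(C) If the resolvents of $L_l$ and of a symmetric operator $L''$ on $X$ have the same matrix elements on $X_l$, then $L''=QL_lQ^T$ for an orthogonal map $Q$ of $X$ that fixes $X_l$ pointwise.
\medskip

\noindent The map is given by $QL_l^nv=L''^nv$ for $v\in X_l$ and $n\geq0$. We now prove the next statement by descending induction on $l$, for successively large $k_N,\dots,k_{l+1}$.

\medskip
\noindent(R$_l$) Let $Q$ be an orthogonal map of $X$ fixing $X_l$ pointwise. Suppose that $L'=QL_lQ^T$ has integer entries, and that $L'_{ij}\leq0$ whenever $i\neq j$ and $\max(i,j)>l$. Then $L'$ is obtained from $L_l$ by permuting the labels greater than $l$ and, if $l=2$, possibly exchanging $1$ and $2$.
\medskip

The statement (R$_N$) is trivial. Assume (R$_{l+1}$), and suppose that (R$_l$) fails along a sequence $\kappa=k_{l+1}\to\infty$. Put $\eta=\eta_{l+1}$ and $f=Q\eta$. Then $|f|^2=2$ and $f\cdot\eta_j=1$ for $2\leq j\leq l$, so
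\beq
f=(1+x,\,x,\dots,x,\,f_{l+1},\dots,f_N)
\eeq
for some $x$. Since $L'=\kappa ff^T+O(1)$, we have
\beq
\label{sign}
f_if_j\leq O(1/\kappa)\qquad\text{for }i\neq j,\ \max(i,j)>l .
\eeq

Pass to a subsequence on which $f$ converges, and consider the limit. Its components beyond $l$ cannot all vanish, since then $x=-1/l$ and $|f|^2=1-1/l$. Two of them cannot be nonzero. Together with a nonzero component among the first two, they would give three numbers with pairwise negative products. So exactly one is nonzero, and after relabelling it is $f_{l+1}=-(1+lx)$.

The condition $|f|^2=2$ now reads $x(2+lx)=0$. If $x=-2/l$, then $f_{l+1}=1$ and $f_1=1-2/l$, so Eq.~(\ref{sign}) forces $l=2$. In that case we compose $Q$ with minus the exchange of $1$ and $2$. This fixes $\eta_2$ and leads to $x=0$.

We may thus assume $f\to\eta$. Equation~(\ref{sign}) with $i=1$ and $i=l+1$ gives $f_j=O(1/\kappa)$ for $j>l+1$. The norm condition then gives $x(2+lx)=O(1/\kappa)$, so $f=\eta+O(1/\kappa)$. The integer matrix $L''=L'-\kappa\eta\eta^T$ is therefore bounded, and it is constant along a further subsequence.

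Let ${\cal G}(v,v')$ be the resolvent matrix element of either $L_{l+1}$ or $L''$. Adding $\kappa\eta\eta^T$ changes it to
\beq
{\cal G}(v,v')+\frac{\kappa\,{\cal G}(v,\eta)\,{\cal G}(\eta,v')}{1-\kappa\,{\cal G}(\eta,\eta)} .
\eeq
For $v,v'\in X_l$, this expression is the same for both operators for infinitely many $\kappa$, and hence identically in $\kappa$. Compare the orders $0$, $1$ and $2$ in $\kappa$, and use that ${\cal G}(\eta_2,\eta)=1/z+O(z^{-2})$ for both. It follows that the two resolvents agree on $X_{l+1}$. By (C) and (R$_{l+1}$), $L''$ is $L_{l+1}$ with the labels greater than $l+1$ permuted. This contradicts the failure of (R$_l$), and completes the induction.

Finally, fix $k_3,\dots,k_N$ such that (R$_2$) holds. Suppose that, along a sequence $k_2\to\infty$, there are multigraphs $G'$ violating the isolation of $G$. Let $G'$ have $k'\leq k$ edges and normalized top eigenvector $f$. Since $\lambda_G\geq2k_2$,
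\beq
0\leq\sum_{e\in G'}\left[2-(e\cdot f)^2\right]=2k'-\lambda_G\leq2(k-k_2).
\eeq
Two different edges satisfy $(e\cdot f)^2+(e'\cdot f)^2\leq3$. Hence $k'\geq k_2$, and all but a bounded number of the edges of $G'$ coincide. After relabelling and passing to a subsequence, its Laplacian is $k_2\eta_2\eta_2^T+L''$ with $L''$ fixed. The secular equations of $G$ and $G'$ give
\beq
\eta_2^T(\lambda_G-L_2)^{-1}\eta_2=\frac1{k_2}=\eta_2^T(\lambda_G-L'')^{-1}\eta_2
\eeq
for infinitely many values of $\lambda_G$, so the two rational functions agree. By (C) and (R$_2$), $G'$ is a relabelling of $G$. This contradiction proves the lemma.

\section{Computation of the logarithmic term}
\label{appLog}

We prove Lemma~\ref{lemLog}. For $w\in G$ and $|z|>1/\varepsilon$, put
\beq
\Phi_w(t,z)=\sum_K(t_1\cdots t_{k-1})^{-K}\tr\left[\rho(-1/z)\,F_w^K(t,z)\right],\qquad
\frac{dt}t=\prod_i\frac{dt_i}{t_i}.
\eeq
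In a star, all products $e_i\cdot e_j$ are positive. By the Perron--Frobenius theorem, the largest eigenvalue $\lambda_w(t)$ of $C(t)$ is simple and analytic for all $t_i>0$, including $t_i>1$. It satisfies $\partial_{t_i}\lambda_w>0$ and $\lambda_w\geq t_1\cdots t_{k-1}$. On the cube $[0,1]^{k-1}$ it reaches $\lambda_G$ only at $t={\bf 1}=(1,\dots,1)$.

We write the principal part of $\Phi_w$ at $z=\lambda_w(t)$ as the finite sum $\sum_{p\geq0}R_{w,p}(t)(z-\lambda_w)^{-p-1}$. The $R_{w,p}$ are analytic wherever $\lambda_w>1/\varepsilon$.

\subsection{The coefficient of the logarithm}

For $z>\lambda_G$, define
\beq
I_p(z)=\frac d{dz}\sum_{w\in G}\int_{t_i\geq1,\ \lambda_w(t)\leq z}R_{w,p}(t)\,\frac{dt}t,
\qquad
\Delta(z)=\sum_p\frac{(-\partial_z)^pI_p(z)}{p!}.
\eeq
Use coordinates $t={\bf 1}+r\theta$, with $\theta_i\geq0$ and $\sum_i\theta_i=1$. The volume element is $r^{k-2}\,dr\,d\theta$. The equation $\lambda_w=z$ has an analytic solution $r(z,\theta)$ for $z>\lambda_G-2\delta$, with $\delta>0$ small. Thus $I_p$ is analytic on $(\lambda_G-2\delta,\infty)$. For $z<\lambda_G$ we have $r<0$, and the continued integral is $(-1)^{k-1}$ times the integral over the region $t_i\leq1$, $\lambda_w\geq z$.

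Near $t={\bf 1}$, the functional $\mu_1^{\otimes(k-1)}$ is the measure $(-1)^{k-1}(t_1\cdots t_{k-1})^{-K}dt/t$. Up to a function holomorphic at $\lambda_G$, the sum in~(\ref{regular}) is therefore
\beq
-\sum_p\int_{\lambda_G-\delta}^{\lambda_G}\frac{I_p(\lambda)\,d\lambda}{(z-\lambda)^{p+1}}
=\Delta(z)\ln(z-\lambda_G)+(\text{a function meromorphic at }\lambda_G).
\eeq
If $\Delta^{(n)}(\lambda_G)\neq0$, the $n$th derivative of this expression is unbounded. Regularity thus forces $\Delta=0$ near $\lambda_G$, and by analyticity
\beq
\label{Delta}
\Delta(z)=0\qquad\text{for all }z>\lambda_G .
\eeq

\subsection{The Mellin transform}

Put $y_i=1/t_i$ and $Y=y_1\cdots y_{k-1}$. The matrix $YC$ has the polynomial entries
\beq
(YC)_{ij}=(e_i\cdot e_j)\,y_1\cdots y_{i-1}\;y_j\cdots y_{k-1},\qquad i\leq j .
\eeq
Its $(1,k)$ entry is a positive constant. If the $(i,j)$ entry is nonzero, so are the entries $(1,j)$ and $(i,k)$. On the \emph{closed} cube $y\in[0,1]^{k-1}$, the nonzero rows therefore form a single irreducible block. The largest eigenvalue $\Lambda_w(y)=Y\lambda_w$ is thus positive, simple and analytic on the closed cube, and $\Lambda_w(0)=e_1\cdot e_k$.

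Substitute $z=\hat z/Y$ in Eq.~(\ref{wick}) and integrate over a small circle around $\hat z=\Lambda_w$. This gives
\beq
\label{res}
\Res_{z=\lambda_w(t)}\left[\Phi_w(t,z)\,z^{-\nu-1}\right]=Y^{\nu-M}{\cal A}_w(y,\nu)
\eeq
for some integer $M\geq0$. Here ${\cal A}_w$ is holomorphic in $y$ near the closed cube and entire in $\nu$. The factor $\rho(-Y/\hat z)$ is holomorphic there because $Y/\Lambda_w\leq1/\lambda_G<\varepsilon$.

For ${\rm Re}\,\nu$ large, we can therefore define
\beq
{\cal M}(\nu)=\sum_{w\in G}\int_{[0,1]^{k-1}}Y^{\nu-M}{\cal A}_w(y,\nu)\,\frac{dy}y
=\sum_p\frac1{p!}\int_{\lambda_G}^\infty I_p(z)\,\partial_z^pz^{-\nu-1}\,dz .
\eeq
Each integral converges absolutely, since the same substitution bounds $R_{w,p}$ by a power of $1/Y$. By Eq.~(\ref{Delta}), the distribution $\sum_p(-\partial_z)^p(I_p1_{z>\lambda_G})/p!$ is supported at $\lambda_G$. Apply it to $z^{-\nu-1}$ times a smooth cutoff, and send the cutoff to infinity. It follows that ${\cal M}(\nu)$ is a finite combination of derivatives of $z^{-\nu-1}$ at $\lambda_G$. In particular, ${\cal M}$ is entire.

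On the other hand, the $y$ integrals are continued in $\nu$ by Taylor expansion in each $y_i$, using $\int_0^1y^{\nu-M+n-1}dy=1/(\nu-M+n)$. At an integer $j\leq0$, the coefficient of $(\nu-j)^{-(k-1)}$ is the Taylor coefficient of $Y^{M-j}$ in $\sum_w{\cal A}_w(y,j)$. It must vanish. By Eq.~(\ref{res}) and Cauchy's formula,
\beq
\label{average}
\sum_{w\in G}\left\langle\Res_{z=\lambda_w(t)}\left[\Phi_w\,z^{-j-1}\right]\right\rangle=0,\qquad j=0,-1,-2,\dots
\eeq
The brackets denote the average over the phases of the $t_i$ at any sufficiently large moduli, and $\lambda_w(t)$ is continued as $\Lambda_w(y)/Y$.

\subsection{Evaluation of the average}

Separate the first letter,
\beq
C=\begin{pmatrix}2&t_1\beta^T\\ t_1\beta&C'\end{pmatrix},\qquad
\beta_i=(e_1\cdot e_i)\,t_2\cdots t_{i-1}\quad(2\leq i\leq k).
\eeq
Fix $|t_2|,\dots,|t_{k-1}|$ so large that the last term dominates $\beta^T\beta$, which is then nonzero for all phases. As $|t_1|\to\infty$,
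\beq
t_1^{-2}\det(z-C)\to-\beta^T{\rm adj}(z-C')\,\beta ,
\eeq
a polynomial of degree exactly $k-2$. Choose $R_0>1/\varepsilon$ larger than the moduli of its roots and of the eigenvalues of $C'$, for all phases.

For large $|t_1|$, exactly two eigenvalues of $C$ lie in $|z|\geq R_0$. They are $\lambda_w(\pm t_1,t_2,\dots,t_{k-1})$, since $\det(z-C)$ is even in $t_1$ and these two numbers are large and distinct. The function $\Phi_w$ is also even in $t_1$, because $V_e$ conserves the parity of $\hat n$. The two residues therefore have the same average, and
\beq
\label{contours}
2\left\langle\Res_{z=\lambda_w(t)}\left[\Phi_w\,z^{-j-1}\right]\right\rangle
=\frac1{2\pi i}\left(\oint_{|z|=R_1}-\oint_{|z|=R_0}\right)\langle\Phi_w\rangle\,z^{-j-1}\,dz .
\eeq
Here $R_1>R_0$ is chosen larger than $\|C\|$ on the whole polydisc bounded by the chosen moduli.

On $|z|=R_1$, the function $F_w^K$ is holomorphic in that polydisc. The average picks out its Taylor coefficient of $(t_1\cdots t_{k-1})^K$, which is $\Pi_KV_{e_1}\Pi_K\cdots\Pi_KV_{e_k}\Pi_K$. Hence $\langle\Phi_w\rangle=\tr(\rho\bar V_w)$ on the outer circle.

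On $|z|=R_0$, we let $|t_1|\to\infty$, which crosses no pole. We have
\beq
(z-C)^{-1}=\begin{pmatrix}0&0\\0&(z-C')^{-1}\end{pmatrix}
+\frac{vv^T}{z-2-t_1^2\,\beta^T(z-C')^{-1}\beta},\qquad
v=\begin{pmatrix}1\\ t_1(z-C')^{-1}\beta\end{pmatrix}.
\eeq
The two components of ${\cal B}v$ are $O(t_1^2)$ and $O(t_1)$, and the denominator is of exact order $t_1^2$. In Eq.~(\ref{wick}), the blocks of $\Gamma$ with two, one and no legs on $\zeta^{(1)}$ are thus $O(t_1^2)$, $O(t_1)$ and $O(1)$. This gives ${\cal W}_K=O(t_1^K)$, $F_w^K=O(t_1^{K-2})$ and $\Phi_w=O(t_1^{-2})$. Hence $\langle\Phi_w\rangle=0$ on the inner circle.

The right side of Eq.~(\ref{contours}) is therefore the coefficient of $z^j$ in the expansion of $\tr(\rho\bar V_w)$ at $z=\infty$. By Eq.~(\ref{average}), all Taylor coefficients of $\sum_{w\in G}\tr(\rho\bar V_w)$ at $\sigma=0$ vanish. This proves Eq.~(\ref{words}).

\begin{thebibliography}{99}
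\bibitem{Pitaevskii} L. P. Pitaevskii and A. Rosch, Phys. Rev. A {\bf 55}, R853 (1997).
\bibitem{Busch} T. Busch, B.-G. Englert, K. Rz\c{a}\.zewski, and M. Wilkens, Found. Phys. {\bf 28}, 549 (1998).
\bibitem{Doganov} R. A. Doganov, S. Klaiman, O. E. Alon, A. I. Streltsov, and L. S. Cederbaum, Phys. Rev. A {\bf 87}, 033631 (2013).
\bibitem{Mujal} P. Mujal, E. Sarl\'e, A. Polls, and B. Juli\'a-D\'iaz, \emph{Quantum correlations and degeneracy of identical bosons in a 2D harmonic trap}, arXiv:1707.04166.
\bibitem{Bertsch} G. F. Bertsch and T. Papenbrock, Phys. Rev. Lett. {\bf 83}, 5412 (1999).
\bibitem{Smith} R. A. Smith and N. K. Wilkin, Phys. Rev. A {\bf 62}, 061602 (2000).
\bibitem{Bardek1} V. Bardek and S. Meljanac, arXiv:cond-mat/0011430.
\bibitem{Kavoulakis} G. M. Kavoulakis, B. Mottelson, and S. M. Reimann, Phys. Rev. A {\bf 63}, 055602 (2001).
\bibitem{Bardek2} V. Bardek, L. Jonke, and S. Meljanac, arXiv:cond-mat/0012438.
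\bibitem{Craps} B. Craps, M. De Clerck, O. Evnin, and S. Khetrapal, \emph{Energy level splitting for weakly interacting bosons in a harmonic trap}, arXiv:1903.04974.
\bibitem{Harshman} N. L. Harshman, \emph{Spectroscopy for a few atoms harmonically-trapped in one dimension}, arXiv:1312.6107.
\bibitem{Albert} J. H. Albert, Proc. Amer. Math. Soc. {\bf 48}, 413 (1975).
\bibitem{Uhlenbeck} K. Uhlenbeck, Amer. J. Math. {\bf 98}, 1059 (1976).
\bibitem{Morozov} E. Morozov and E. Shelukhin, \emph{Generic equivariant simplicity of the spectrum of Laplace-type operators with finite symmetry}, arXiv:2611.15832.
\bibitem{Hillairet} L. Hillairet and C. Judge, \emph{Spectral simplicity and asymptotic separation of variables}, arXiv:1001.0235.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, Berlin, 1976).
\bibitem{desCloizeaux} J. des Cloizeaux, Nucl. Phys. {\bf 20}, 321 (1960).
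\bibitem{Howe} R. Howe, Trans. Amer. Math. Soc. {\bf 313}, 539 (1989).
\bibitem{Ford} G. E. Uhlenbeck and G. W. Ford, in \emph{Studies in Statistical Mechanics}, Vol.~I (North-Holland, Amsterdam, 1962).
\bibitem{Landau} L. D. Landau, Nucl. Phys. {\bf 13}, 181 (1959).
\end{thebibliography}

\end{document}
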